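\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\jj}{{\boldsymbol{j}}}
\newcommand{\kk}{{\boldsymbol{k}}}
\newcommand{\uu}{{\boldsymbol{u}}}
\newcommand{\vv}{{\boldsymbol{v}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epv}[1]{\varepsilon^{\vee}_{#1}}
\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}
\newcommand{\etv}[1]{\tilde{e}^{\vee}_{#1}}
\newcommand{\ftv}[1]{\tilde{f}^{\vee}_{#1}}
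\newcommand{\Up}{\mathbf{U}^+_q}
\newcommand{\UpA}{{}_{\cA}\mathbf{U}^+_q}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}

\title{Crystals of quiver Hecke algebras from a comparison of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lauda and Vazirani that, for any
symmetrizable Cartan datum, the simple graded modules over the
Khovanov-Lauda-Rouquier algebras form the crystal $B(\infty)$, and those
over a cyclotomic quotient form the crystal $B(\Lambda)$. The main step
is to compute one grading shift in two ways, from two coefficients of a
graded character. The ranks and module structures of the Grothendieck
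groups follow.
\end{abstract}

\tableofcontents

%
\section{Introduction}
%

Khovanov and Lauda~\cite{KL,KL2} and Rouquier~\cite{Ro} attached to each
symmetrizable Kac-Moody algebra $\mathfrak g$ a family of graded algebras
$R(\nu)$ categorifying one half of $\mathbf U_q(\mathfrak g)$. A dominant
weight $\Lambda$ determines cyclotomic quotients $R^\Lambda(\nu)$ of
these algebras. Induction and restriction define crystal operators on
the set $\cB$ of simple graded modules over the $R(\nu)$, and on the set
$\cB^\Lambda$ of those over the $R^\Lambda(\nu)$. Lauda and
Vazirani~\cite[Theorems 7.4 and 7.5]{LV} proved that
\[
  \cB\cong B(\infty), \qquad \cB^\Lambda\cong B(\Lambda),
\]
and so determined the rank of the Grothendieck group of $R^\Lambda(\nu)$.

Their proof, modelled on Grojnowski's work on affine Hecke
algebras~\cite{Groj}, checks the characterization of $B(\infty)$ due to
Kashiwara and Saito~\cite{KS}. The difficulty is to relate the two ends
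of a simple module $M$. Let $\eps_i(M)$ and $\epv i(M)$ be the greatest
number of letters $i$ with which a word in the character of $M$ can end
or begin, respectively. One has to show that the crystal operator $\ft i$
can be applied exactly
\begin{equation}\label{eq_d}
  d_i(M):=\eps_i(M)+\epv i(M)+\langle h_i,\wt(M)\rangle
\end{equation}
times before $\epv i$ starts to grow. This is the jump formula
\cite[Proposition 6.7(v)]{LV}. It is reached in \cite[Section 6]{LV} by
classifying the simple $R(ci+j)$-modules, using these to analyze simple
modules with two colours, and reducing the general case to that one.

Later proofs go through the perfect bases of Berenstein and
Kazhdan~\cite{BK}. Kang, Oh and Park~\cite{KOP} show that the simple
modules give a perfect basis of the Grothendieck group. To conclude, they
need the categorification theorem identifying that group, the upper
global basis as a second perfect basis, and a uniqueness theorem for the
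crystal of a perfect basis. For $\cB^\Lambda$ one can also combine perfect
bases with the categorical $\mathfrak g$-action of Kang and
Kashiwara~\cite{KK} and Webster~\cite{Web}, as explained by Brundan and
Davidson~\cite{BD}.
\medskip

In this paper we prove the jump formula directly, for all simple modules
at once. Up to a shift, the character of a simple module is invariant
under $q\mapsto q^{-1}$. If $\epv i$ grows on passing from $M$ to
$\ft iM$, then the shift with which $\ft iM$ occurs in
$\Ind M\boxtimes L(i)$ can be read from either end of the character. In
units of $(\alpha_i,\alpha_i)/2$, the right end gives $-\eps_i(M)$ and
the left end gives $\epv i(M)+\langle h_i,\wt(M)\rangle$. So growth is
possible only when $d_i(M)=0$. A step without growth lowers $d_i$ by one,
and the quadratic relation of $R(\nu)$ shows that growth must occur
eventually. This proves the formula.

The identification of $\cB$ and $\cB^\Lambda$ then rests on two kinds of
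quoted results, both also used in \cite{LV}. The first are the basic
properties of simple modules from \cite{KL}, listed in
Section~\ref{sec_properties}, which define the crystal $\cB$ but say
nothing about how $\eps_i$ and $\epv i$ are related. The second are the
descriptions of $B(\infty)$ and $B(\Lambda)$ in Section~\ref{sec_Binf},
which concern crystals alone. The argument makes no use of a
classification in rank two, co-induction, the Serre relations, the
categorification theorems, global bases or $R$-matrices.

Several ingredients have earlier sources. The embedding $\Psi_i$ and the
overall plan are those of \cite{LV,Groj}. The shift $-\eps_i(M)$ is well
known; see McNamara and Tingley~\cite[Theorem 2.23]{MT}, or
McNamara~\cite[Section 9]{McN}, where it comes from the degree of an
$R$-matrix. The number $d_i$ appears in Tingley and Webster's form of the
Kashiwara-Saito criterion~\cite[Section 1.1]{TW}, and in the theory of
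$R$-matrices~\cite[Definition 2.14]{KKOP}. Lemma~\ref{lem_bound} rests on
a module version of the computation made in \cite{KL2} for the extreme
term of the Serre relation. Our contribution is the observation that
comparing the two shifts, together with this crude bound, already forces
the jump formula.
\medskip

The rest of this section fixes notation. Sections~\ref{sec_functors} and
\ref{sec_crystals} collect what we need about modules and crystals. The
jump formula is proved in Section~\ref{sec_jump}.
Section~\ref{sec_identify} identifies the two crystals and then draws the
consequences for Grothendieck groups.

%
\subsection{The algebras $R(\nu)$}
%

\subsubsection{Cartan datum}

Fix a symmetrizable Cartan datum, with weight lattice $P$, linearly
independent simple roots $\alpha_i$ and simple coroots $h_i$ for
$i\in I$, and a symmetric form satisfying
$(\alpha_i,\alpha_i)\in2\Z_{>0}$ and
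$\langle h_i,\lambda\rangle=2(\alpha_i,\lambda)/(\alpha_i,\alpha_i)$. For
$i\ne j$ put $a_{ij}=-\langle h_i,\alpha_j\rangle\ge0$. Throughout,
$\Lambda\in P$ is dominant and $\lambda_i=\langle h_i,\Lambda\rangle$.

Let $\cA=\Z[q,q^{-1}]$, $q_i=q^{(\alpha_i,\alpha_i)/2}$,
$[n]_i=q_i^{n-1}+q_i^{n-3}+\dots+q_i^{1-n}$ and
$[n]_i!=[1]_i\cdots[n]_i$. A bar denotes the involution
$q\mapsto q^{-1}$.

We identify $\nu=\sum\nu_i\, i\in\N[I]$ with $\sum\nu_i\alpha_i$ and set
$|\nu|=\sum\nu_i$. Let $\Seq(\nu)$ be the set of words
$\ii=i_1\dots i_{|\nu|}$ in which each letter $i$ occurs $\nu_i$ times.
For such a word we write $\alpha_\ii=\nu$.

\subsubsection{Generators and relations}

Let $\Bbbk$ be a field. Set $Q_{ii}=0$. For $i\neq j$ set $Q_{ij}(u,v)=1$
if $a_{ij}=0$, and $Q_{ij}(u,v)=u^{a_{ij}}+v^{a_{ji}}$ otherwise. For
$|\nu|=n$, the $\Bbbk$-algebra $R(\nu)$ is generated by orthogonal
idempotents $1_\ii$ ($\ii\in\Seq(\nu)$) with sum $1$, elements
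$x_1,\dots,x_n$ commuting with each other and with the $1_\ii$, and
elements $\psi_1,\dots,\psi_{n-1}$. With $s_r=(r,r+1)$, the remaining
relations are
\begin{align}
 &\psi_r1_\ii=1_{s_r\ii}\psi_r,\qquad
   \psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\notag\\
 &(\psi_rx_t-x_{s_r(t)}\psi_r)1_\ii
   =\delta_{i_r,i_{r+1}}(\delta_{t,r}-\delta_{t,r+1})1_\ii,\notag\\
 &\psi_r^21_\ii=Q_{i_ri_{r+1}}(x_r,x_{r+1})1_\ii,\label{eq_quadratic}\\
 &(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\ii
   =\delta_{i_r,i_{r+2}}
   \frac{Q_{i_ri_{r+1}}(x_r,x_{r+1})-Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})}
        {x_r-x_{r+2}}\,1_\ii.\notag
\end{align}
The grading is given by $\deg 1_\ii=0$,
$\deg x_r1_\ii=(\alpha_{i_r},\alpha_{i_r})$ and
$\deg\psi_r1_\ii=-(\alpha_{i_r},\alpha_{i_{r+1}})$.

There is an anti-involution $\tau$ of $R(\nu)$ fixing all the generators.
There is also an involution $\sigma$ with $1_\ii\mapsto1_{\ii'}$,
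$x_r\mapsto x_{n+1-r}$ and
$\psi_r1_\ii\mapsto(-1)^{\delta_{i_r,i_{r+1}}}\psi_{n-r}1_{\ii'}$, where
$\ii'$ is $\ii$ read backwards. Twisting by $\sigma$ turns a statement
about modules into its \emph{mirror image}, with left and right
exchanged.

\subsubsection{Graded characters}

All $R(\nu)$-modules below are graded and finite dimensional; by
\cite{KL,KL2} this includes every simple graded module. For such modules
$\cong$ means isomorphism up to a grading shift, and homomorphisms are
homogeneous of any degree. For an $R(\nu)$-module $M$ put
\[
 \wt(M)=-\nu,\qquad \wt_i(M)=-\langle h_i,\nu\rangle,\qquad
 \ch M=\sum_{\ii\in\Seq(\nu)}\gdim(1_\ii M)\,\ii .
\]
We call $\ii$ a \emph{word of $M$} if $1_\ii M\ne0$.

%
\section{Functors on graded modules}\label{sec_functors}
%

\subsection{Induction and restriction}

The inclusion $R(\nu)\otimes R(\mu)\subset R(\nu+\mu)$ gives a
restriction functor $\Res_{\nu,\mu}$ with left adjoint $\Ind$. Write
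$M\circ N=\Ind M\boxtimes N$. By the basis theorem of \cite{KL,KL2},
\begin{equation}\label{eq_basis}
  M\circ N=\bigoplus_w\psi_w\otimes(M\boxtimes N),
\end{equation}
where $w$ runs over the minimal length representatives of
$S_{|\nu|+|\mu|}/(S_{|\nu|}\times S_{|\mu|})$ and $\psi_w$ is the product
of the $\psi_r$ along a chosen reduced expression of $w$.

Let $L(i)$ be the one-dimensional $R(i)$-module in degree $0$. Then
\eqref{eq_basis} gives the shuffle formulas
\begin{equation}\label{eq_shuffle}
\begin{aligned}
 \ch(M\circ L(i))&=\sum_{\uu,\vv}q^{-(\alpha_i,\alpha_\vv)}
      \gdim(1_{\uu\vv}M)\;\uu\, i\,\vv,\\
 \ch(L(i)\circ M)&=\sum_{\uu,\vv}q^{-(\alpha_i,\alpha_\uu)}
      \gdim(1_{\uu\vv}M)\;\uu\, i\,\vv,
\end{aligned}
\end{equation}
summed over pairs of possibly empty words with $\uu\vv\in\Seq(\nu)$.

\subsection{Properties of simple modules}\label{sec_properties}

Let $e_iM$ be $\Res_{\nu-i,i}M$ regarded as an $R(\nu-i)$-module, or zero
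if $\nu_i=0$. For $M$ simple define
\begin{gather*}
 \et iM=\soc e_iM,\qquad \ft iM=\cosoc(M\circ L(i)),\\
 \eps_i(M)=\max\{n\ge 0\mid\text{some word of $M$ ends with $i^n$}\}.
\end{gather*}
Their mirror images are denoted $\etv i$, $\ftv i$, $\epv i$. We quote
five facts from \cite{KL}: the first from Section~2.2 there (see
Lemma~2.1), the others from Section~3.2, where they precede the proof of
the categorification theorem. They are extended to all symmetrizable data
in \cite{KL2}. Let $M$ be a simple $R(\nu)$-module.

\begin{enumerate}[(P1)]
\item Up to shift $R(ni)$ has a single simple module $L(i^n)$, with
 character $[n]_i!\,i^n$. For $n\ge1$ we have $x_1^n=0$ and
 $x_1^{n-1}\ne0$ on $L(i^n)$.
\item The module $\ft iM$ is simple and $\eps_i(\ft iM)=\eps_i(M)+1$.
 Every other composition factor $N$ of $M\circ L(i)$ has
 $\eps_i(N)\le\eps_i(M)$.
\item The module $\et iM$ is zero if $\eps_i(M)=0$ and simple otherwise.
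 For $N$ simple, $\et iM\cong N$ if and only if $M\cong\ft iN$.
\item If $m=\eps_i(M)$, then
 $\Res_{\nu-mi,mi}M\cong\et i^{\,m}M\boxtimes L(i^m)$.
\item The characters of the simple $R(\nu)$-modules, one for each class
 up to shift, are linearly independent over $\cA$.
\end{enumerate}

By (P2) and (P3), $\eps_i(M)=\max\{n\mid\et i^{\,n}M\ne0\}$, which is the
definition used in \cite{LV}. With $c=\epv i(M)$, set
$\pi_iM=(\etv i)^cM$. The mirror images of (P2)--(P4) give
\begin{equation}\label{eq_pi}
 \epv i(\pi_iM)=0,\qquad M\cong(\ftv i)^c\pi_iM,\qquad
 \Res_{ci,\nu-ci}M\cong L(i^c)\boxtimes\pi_iM.
\end{equation}

The next fact also goes back to \cite[Section 3.2]{KL}. We include a
proof because our argument turns on it.

\begin{lem}\label{lem_bar}
Every simple module $M$ has a grading shift with bar-invariant character.
\end{lem}

\begin{proof}
Use induction on $|\nu|$, the case $\nu=0$ being clear. The graded dual
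$M^*$, a module by way of $\tau$, is simple with character
$\overline{\ch M}$. Choose $i$ with $m=\eps_i(M)=\eps_i(M^*)>0$. By (P4)
and induction, we may shift $M$ so that in $\ch M$ the words ending with
$i^m$ have bar-invariant coefficients. These coefficients are then the
same in $\ch M^*$. Hence $\et i^{\,m}(M^*)\cong\et i^{\,m}M$ by (P4) and
(P5), and $M^*\cong M$ by (P3). So $\overline{\ch M}=q^r\ch M$ for some
$r$, and the same coefficients show that $r=0$.
\end{proof}

From now on simple modules carry this grading. The isomorphism in (P4)
then has degree zero, since both sides have bar-invariant characters.

\subsection{The algebras $R^\Lambda(\nu)$}

The cyclotomic quotient $R^\Lambda(\nu)$ is $R(\nu)$ modulo the two-sided
ideal generated by the elements $x_1^{\lambda_{i_1}}1_\ii$,
$\ii\in\Seq(\nu)$. We regard its modules as $R(\nu)$-modules. The
following criterion is stated in \cite[Proposition 2.4]{LV}.

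\begin{prop}\label{prop_cyc}
A simple $R(\nu)$-module $M$ is an $R^\Lambda(\nu)$-module if and only if
$\epv i(M)\le\lambda_i$ for all $i\in I$.
\end{prop}

\begin{proof}
Fix $i$, let $c=\epv i(M)$, and let $1_{i*}$ be the sum of the $1_\ii$
with $i_1=i$. We show that $x_1^k1_{i*}M=0$ if and only if $k\ge c$. This
is clear if $c=0$, so let $c>0$. By \eqref{eq_pi}, $1_{i*}M$ contains
$L(i^c)\boxtimes\pi_iM$, on which $x_1^{c-1}\ne0$ by (P1). By adjunction
$M$ is a quotient of $L(i^c)\circ\pi_iM$. No word of $\pi_iM$ begins with
$i$, so $1_{i*}(L(i^c)\circ\pi_iM)$ is the sum of those terms of
\eqref{eq_basis} with $w(1)=1$. For these, $\psi_w$ does not involve
$\psi_1$ and so commutes with $x_1$. Hence $x_1^c$ kills them, again by
(P1).
\end{proof}

%
\section{Background on crystals}\label{sec_crystals}
%

\subsection{Crystals and tensor products}

We follow the conventions of \cite{Kas95}. A crystal is a set $B$ with
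maps $\wt\colon B\to P$, $\eps_i,\varphi_i\colon B\to\Z\sqcup\{-\infty\}$
and $\et i,\ft i\colon B\to B\sqcup\{0\}$ such that:
\begin{itemize}
\item $\varphi_i=\eps_i+\wt_i$, where $\wt_i=\langle h_i,\wt\rangle$;
\item for $b,b'\in B$, $\ft ib=b'$ if and only if $\et ib'=b$, and then
 $\wt(b')=\wt(b)-\alpha_i$ and $\eps_i(b')=\eps_i(b)+1$;
\item $\et ib=\ft ib=0$ whenever $\varphi_i(b)=-\infty$.
\end{itemize}
A \emph{strict embedding} is an injection that preserves $\wt$, $\eps_i$,
$\varphi_i$ and, extended by $0\mapsto0$, commutes with all $\et i$ and
$\ft i$. In a tensor product of crystals weights add, and
\begin{align}
 \eps_i(b\otimes b')&=\max\{\eps_i(b),\ \eps_i(b')-\wt_i(b)\},
   \label{eq_teps}\\
 \ft i(b\otimes b')&=
  \begin{cases}\ft ib\otimes b'&\text{if }\varphi_i(b)>\eps_i(b'),\\
               b\otimes\ft ib'&\text{otherwise,}\end{cases}
   \label{eq_tf}\\
 \et i(b\otimes b')&=
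  \begin{cases}\et ib\otimes b'&\text{if }\varphi_i(b)\ge\eps_i(b'),\\
               b\otimes\et ib'&\text{otherwise.}\end{cases}
   \label{eq_te}
\end{align}
The crystal $B_i=\{b_i(n)\mid n\in\Z\}$ has $\wt b_i(n)=n\alpha_i$,
$\eps_i(b_i(n))=-n$, $\ft ib_i(n)=b_i(n-1)$, and $\eps_j=-\infty$ for
$j\ne i$.

\subsection{Descriptions of $B(\infty)$ and $B(\Lambda)$}\label{sec_Binf}

Let $B(\infty)$ be the crystal of $\mathbf U_q^-(\mathfrak g)$, with
$b_\infty$ its element of weight zero. Let $B(\Lambda)$ be the crystal of
the irreducible highest weight module $V(\Lambda)$.

\begin{prop}[{\cite[Proposition 3.2.3]{KS}}]\label{prop_KS}
Let $B$ be a crystal with weights in $-\N[I]$ on which every $\eps_i$ is
finite. Suppose that $B$ has a unique element $b_0$ of weight zero, and
that $\eps_i(b_0)=0$ for all $i$. Suppose there are strict embeddings
$\Psi_i\colon B\to B\otimes B_i$ $(i\in I)$ such that, writing
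$\Psi_i(b)=b'\otimes b_i(-c_i(b))$, we have $c_i(b)\ge0$ always, and for
each $b\ne b_0$ some $c_i(b)$ is positive. Then $B\cong B(\infty)$.
\end{prop}

\begin{prop}[{\cite[Theorem 2.2.1]{Kas93}, \cite[Proposition 8.2]{Kas95}}]
\label{prop_Kas}
For each $i$ there is a unique strict embedding
$B(\infty)\to B(\infty)\otimes B_i$ taking $b_\infty$ to
$b_\infty\otimes b_i(0)$. Write it as
$b\mapsto b'\otimes b_i(-\eps_i^*(b))$. Then $B(\Lambda)$ is isomorphic
to the set
\[
 \{b\in B(\infty)\mid\eps_i^*(b)\le\lambda_i\text{ for all }i\in I\}
\]
with the functions $\wt+\Lambda$, $\eps_i$, $\varphi_i+\lambda_i$ and the
operators of $B(\infty)$, any value outside the set being replaced
by~$0$.
\end{prop}

\subsection{The crystals $\cB$ and $\cB^\Lambda$}\label{sec_BB}

Let $\cB$ be the set of simple $R(\nu)$-modules, for all $\nu$, up to
isomorphism and shift. Put $\varphi_i=\eps_i+\wt_i$. By (P2) and (P3),
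$(\cB,\wt,\eps_i,\varphi_i,\et i,\ft i)$ is a crystal. Its only element
of weight zero is the trivial $R(0)$-module $\one$.

Let $\cB^\Lambda\subset\cB$ consist of the simple
$R^\Lambda(\nu)$-modules. Following \cite[Section 5.3]{LV}, give it the
functions
\[
 \wt^\Lambda=\wt+\Lambda,\qquad \eps_i^\Lambda=\eps_i,\qquad
 \varphi_i^\Lambda(M)=\max\{k\ge0\mid\ft i^{\,k}M\in\cB^\Lambda\},
\]
and the operators of $\cB$, with values outside $\cB^\Lambda$ replaced
by $0$. That these data form a crystal is part of
Theorem~\ref{thm_BLambda}.

%
\section{Understanding the jump}\label{sec_jump}
%

In this section $M$ is a simple $R(\nu)$-module and $i\in I$. We follow
$\epv i$ as the operators $\ft j$ are applied. The first lemma, which
corresponds to \cite[Propositions 6.2 and 7.1]{LV}, treats the steps at
which $\epv i$ does not change.

\begin{lem}\label{lem_nojump}
Let $j\in I$ and $c=\epv i(M)$. Then
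$c\le\epv i(\ft jM)\le c+\delta_{ij}$. If $\epv i(\ft jM)=c$, then
$\pi_i\ft jM\cong\ft j\pi_iM$.
\end{lem}

\begin{proof}
By \eqref{eq_shuffle}, each word of $\ft jM$ arises by inserting $j$ into
a word of $M$. This gives the upper bound. By adjunction
$M\boxtimes L(j)$ embeds in $\Res_{\nu,j}\ft jM$, which gives the lower
bound. If $\epv i(\ft jM)=c$, restrict this embedding to
$R(ci)\otimes R(\nu-ci)\otimes R(j)$. By \eqref{eq_pi} it becomes
\[
 L(i^c)\boxtimes\pi_iM\boxtimes L(j)\hookrightarrow
 L(i^c)\boxtimes\Res_{\nu-ci,j}\pi_i\ft jM .
\]
Forgetting the action of $R(ci)$, we find a nonzero map
$\pi_iM\boxtimes L(j)\to\Res_{\nu-ci,j}\pi_i\ft jM$. So $\pi_i\ft jM$ is
a simple quotient of $\pi_iM\circ L(j)$, and (P2) identifies it with
$\ft j\pi_iM$.
\end{proof}

\subsection{Two computations of one degree}

Recall from \eqref{eq_d} that $d_i(M)=\eps_i(M)+\epv i(M)+\wt_i(M)$.

\begin{lem}\label{lem_degree}
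If $\epv i(\ft iM)>\epv i(M)$, then $\ft iM\cong\ftv iM$ and $d_i(M)=0$.
\end{lem}

\begin{proof}
Let $m=\eps_i(M)$ and $c=\epv i(M)$. Write
$\ch(M\circ L(i))=\sum_{N\in\cB}p_N\ch N$, where $p_N\in\cA$ is the
graded multiplicity of $N$. By \eqref{eq_shuffle} and
Lemma~\ref{lem_bar},
\[
 \ch(L(i)\circ M)=q^{-(\alpha_i,\nu)}\,\overline{\ch(M\circ L(i))}
   =q^{-(\alpha_i,\nu)}\sum_N\overline{p_N}\,\ch N .
\]
So by (P5), $M\circ L(i)$ and $L(i)\circ M$ have the same composition
factors up to shift. By (P2) and its mirror image, $\ft iM$ is the only
factor with $\eps_i>m$, and $\ftv iM$ is the only factor with
$\epv i>c$. The hypothesis therefore gives $\ft iM\cong\ftv iM$. Call
this module $N$.

Choose a word $\jj$ of $M$ ending with $i^m$ and a word $\kk$ of $M$
beginning with $i^c$. No factor other than $N$ has $\jj i$ or $i\kk$ as a
word. We compute their coefficients in $\ch(M\circ L(i))$ from
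\eqref{eq_shuffle}. Suppose $\uu i\vv=\jj i$ with $\uu\vv$ a word of $M$.
Then $\vv$ has length at most $m$, since otherwise it would end with
$i^{m+1}$. So the contributing terms are those with $\uu\vv=\jj$ and
$\vv=i^t$, $0\le t\le m$. In the same way, the terms contributing to
$i\kk$ are those with $\uu\vv=\kk$ and $\uu=i^t$, $0\le t\le c$. Thus
\begin{alignat*}{2}
 p_N\gdim(1_{\jj i}N)&=\sum_{t=0}^m q_i^{-2t}\gdim(1_\jj M)
    &&=q_i^{-m}\,[m+1]_i\gdim(1_\jj M),\\
 p_N\gdim(1_{i\kk}N)&=\sum_{t=0}^c q_i^{\wt_i(M)+2t}\gdim(1_\kk M)
    &&=q_i^{\,c+\wt_i(M)}\,[c+1]_i\gdim(1_\kk M).
\end{alignat*}
The right sides are nonzero, and all the graded dimensions and quantum
integers are bar-invariant. So $p_N/\overline{p_N}$ equals $q_i^{-2m}$ by
the first line, and $q_i^{2(c+\wt_i(M))}$ by the second. Hence
$m+c+\wt_i(M)=0$.
\end{proof}

\subsection{The jump formula}

To use Lemma~\ref{lem_degree} we need to know that $\epv i$ grows sooner
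or later.

\begin{lem}\label{lem_bound}
$\epv i(M)\ge\nu_i-\sum_{j\ne i}a_{ij}\nu_j$.
\end{lem}

\begin{proof}
Choose a word $\ii$ of $M$ for which the sum of the positions of the
letters $i$ is least. It suffices to show that no letter $j\ne i$ of
$\ii$ is directly followed by $a_{ij}+1$ letters $i$. Indeed, all but at
most $\sum_{j\ne i}a_{ij}\nu_j$ of the letters $i$ then stand at the
beginning of $\ii$.

Suppose that $i_r=j\ne i$ and $i_{r+1}=\dots=i_{r+a+1}=i$, where
$a=a_{ij}$. The kernel $K$ of $x_r$ on $1_\ii M$ is nonzero, because
$x_r$ has positive degree. The algebra $R((a+1)i)$ acts on $K$ through
the positions $r+1,\dots,r+a+1$, so $K$ contains a copy of $L(i^{a+1})$.
By \eqref{eq_quadratic}, $\psi_r^2$ acts on $K$ as
$Q_{ji}(0,x_{r+1})=x_{r+1}^a$, which is nonzero by (P1). Hence
$\psi_r1_\ii M\ne0$, and $s_r\ii$ is a word of $M$. This contradicts the
choice of $\ii$.
\end{proof}

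\begin{thm}\label{thm_jump}
We have $d_i(M)\ge0$. Moreover:
\begin{enumerate}[i)]
\item if $d_i(M)>0$, then $\epv i(\ft iM)=\epv i(M)$;
\item if $d_i(M)=0$, then $\ft iM\cong\ftv iM$;
\item for every $k\ge0$,
\begin{align}
 \epv i(\ft i^{\,k}M)&=\epv i(M)+\max\{k-d_i(M),0\},\label{eq_jump}\\
 d_i(\ft i^{\,k}M)=d_i((\ftv i)^kM)&=\max\{d_i(M)-k,0\}.\label{eq_dk}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
The operator $\ft i$ raises $\eps_i$ by $1$ and lowers $\wt_i$ by $2$. So
by Lemmas~\ref{lem_nojump} and \ref{lem_degree}, every simple module $M$
satisfies one of the following:
\begin{enumerate}[(a)]
\item $\epv i(\ft iM)=\epv i(M)$ and $d_i(\ft iM)=d_i(M)-1$;
\item $\epv i(\ft iM)=\epv i(M)+1$, $\ \ft iM\cong\ftv iM$, and
 $d_i(\ft iM)=d_i(M)=0$.
\end{enumerate}
If $d_i(M)<0$, then by induction every $\ft i^{\,k}M$ has $d_i<0$ and
satisfies (a). So $\epv i(\ft i^{\,k}M)$ is independent of $k$, whereas
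it tends to infinity by Lemma~\ref{lem_bound}. Thus $d_i\ge0$ on all of
$\cB$. It follows that (a) holds when $d_i(M)>0$ and (b) holds when
$d_i(M)=0$. This proves i) and ii), and by iteration the formulas for
$\ft i^{\,k}M$. The formula for $(\ftv i)^kM$ is the mirror image, since
twisting by $\sigma$ preserves $d_i$.
\end{proof}

%
\section{Identification of the crystals}\label{sec_identify}
%

\subsection{The strict embedding $\Psi_i$}

\begin{prop}\label{prop_Psi}
For each $i\in I$, the map
\[
 \Psi_i\colon\cB\to\cB\otimes B_i,\qquad
 M\mapsto\pi_iM\otimes b_i(-\epv i(M))
\]
is a strict embedding of crystals.
\end{prop}

\begin{proof}
Let $c=\epv i(M)$ and $N=\pi_iM$. As $M\cong(\ftv i)^cN$, the map
$\Psi_i$ is injective and preserves weights. As $\epv i(N)=0$, we have
$d_i(N)=\varphi_i(N)$, and \eqref{eq_dk} gives
\begin{equation}\label{eq_dphi}
 d_i(M)=\max\{\varphi_i(N)-c,\,0\}.
\end{equation}

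\emph{The operators $\ft j$.} Suppose that $j\ne i$, or that $j=i$ and
$d_i(M)>0$. By \eqref{eq_tf} and \eqref{eq_dphi},
$\ft j\Psi_i(M)=\ft jN\otimes b_i(-c)$. This equals $\Psi_i(\ft jM)$ by
Lemma~\ref{lem_nojump} and Theorem~\ref{thm_jump}~i). If $j=i$ and
$d_i(M)=0$, then $\ft i\Psi_i(M)=N\otimes b_i(-c-1)=\Psi_i(\ftv iM)$.
This equals $\Psi_i(\ft iM)$ by Theorem~\ref{thm_jump}~ii).

\emph{The functions $\eps_j$ and $\varphi_j$.} For $j\ne i$ we have
$\eps_j(\Psi_iM)=\eps_j(N)=\eps_j(M)$, by the mirror image of
Lemma~\ref{lem_nojump}. For $j=i$, we use \eqref{eq_teps},
\eqref{eq_dphi} and $\wt_i(N)=\wt_i(M)+2c$ to get
\[
 \eps_i(\Psi_iM)=\max\{\varphi_i(N)-c,\,0\}+c-\wt_i(N)
   =d_i(M)-c-\wt_i(M)=\eps_i(M).
\]
Since $\varphi_j=\eps_j+\wt_j$, the $\varphi_j$ are preserved too.

\emph{The operators $\et j$.} If $\et jM\ne0$, then
$\Psi_i(M)=\ft j\Psi_i(\et jM)$, so $\et j\Psi_i(M)=\Psi_i(\et jM)$. If
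$\et jM=0$, then $\eps_j(\Psi_iM)=0$. As $\eps_j(N)\ge0$, formula
\eqref{eq_teps} forces $\eps_j(N)=0$ and
$\varphi_j(N)\ge\eps_j(b_i(-c))$. Then
$\et j\Psi_i(M)=\et jN\otimes b_i(-c)=0$ by \eqref{eq_te}.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{thm_Binf}
There is an isomorphism of crystals $\cB\cong B(\infty)$. It carries
$\epv i$ to $\eps_i^*$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop_KS} with $b_0=\one$ and the embeddings of
Proposition~\ref{prop_Psi}. Here $c_i=\epv i\ge0$. A simple module
$M\ne\one$ has a nonempty word, and $\epv i(M)>0$ for its first letter
$i$. The other hypotheses are clear. The second assertion follows from
$\Psi_i(\one)=\one\otimes b_i(0)$ and the uniqueness in
Proposition~\ref{prop_Kas}.
\end{proof}

\begin{thm}\label{thm_BLambda}
The data of Section~\ref{sec_BB} make $\cB^\Lambda$ a crystal isomorphic
to $B(\Lambda)$. In particular, $R^\Lambda(\nu)$ has exactly
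$\dim V(\Lambda)_{\Lambda-\nu}$ simple graded modules up to shift.
\end{thm}

\begin{proof}
By Proposition~\ref{prop_cyc}, the isomorphism of Theorem~\ref{thm_Binf}
takes $\cB^\Lambda$ onto the subset in Proposition~\ref{prop_Kas}. The
weights, the functions $\eps_i$ and the operators correspond by
definition. It remains to check that
$\varphi_i^\Lambda=\varphi_i+\lambda_i$. Let $M\in\cB^\Lambda$. By
Lemma~\ref{lem_nojump}, $\ft i$ does not change $\epv j$ for $j\ne i$. So
$\ft i^{\,k}M\in\cB^\Lambda$ if and only if
$\epv i(\ft i^{\,k}M)\le\lambda_i$, and \eqref{eq_jump} gives
\[
 \varphi_i^\Lambda(M)=d_i(M)+\lambda_i-\epv i(M)
   =\varphi_i(M)+\lambda_i. \qedhere
\]
\end{proof}

\subsection{The Grothendieck groups as $\Up$-modules}

We finish by deducing the module isomorphisms of \cite[Theorem 7.8]{LV},
by the argument given there. Let $G_0(R)$ be the sum over $\nu$ of the
Grothendieck groups of finite dimensional graded $R(\nu)$-modules, and
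define $G_0(R^\Lambda)\subset G_0(R)$ likewise. These are free
$\cA$-modules with bases $\cB$ and $\cB^\Lambda$.

The exact functors $e_i$ act on both groups, and by (P1) so do the
divided powers $e_i^{(n)}=e_i^n/[n]_i!$. They satisfy the quantum Serre
relations
$\sum_{r+s=a_{ij}+1}(-1)^re_i^{(r)}e_je_i^{(s)}=0$ for $i\ne j$
(\cite[Corollary 2.15]{KL}, \cite[Proposition 6]{KL2}). We need these
relations only here, to have an action of the integral form $\UpA$ of
$\Up$. Let $G_0^*(R)$, $G_0^*(R^\Lambda)$ and $V(\Lambda)^*$ be the duals,
taken weight space by weight space. The action on a dual is
$(y\gamma)(v)=\gamma(y^*v)$, where $*$ is the anti-automorphism fixing
each $e_i$. Let $\{\delta_M\}$ be the basis dual to the simple modules.

Let $\delta_\Lambda\in V(\Lambda)^*$ be dual to the highest weight
vector. The standard presentation of the irreducible integrable modules
\cite[Chapter 3]{HK} says that $y\mapsto y\delta_\Lambda$ induces an
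isomorphism
\begin{equation}\label{eq_present}
 \Up\Big/\sum_{i\in I}\Up\, e_i^{\lambda_i+1}\cong V(\Lambda)^* .
\end{equation}
Put ${}_\cA V^*(\Lambda)=\UpA\,\delta_\Lambda$. Let
${}_\cA V(\Lambda)^\vee\subset V(\Lambda)$ be the dual lattice,
consisting of the vectors on which all of ${}_\cA V^*(\Lambda)$ takes
values in $\cA$.

\begin{thm}\label{thm_modules}
There are isomorphisms of $\UpA$-modules
\[
 \UpA\cong G_0^*(R),\qquad
 {}_\cA V^*(\Lambda)\cong G_0^*(R^\Lambda),\qquad
 {}_\cA V(\Lambda)^\vee\cong G_0(R^\Lambda).
\]
\end{thm}

\begin{proof}
Let $M$ be a simple $R(\nu)$-module with $m=\eps_i(M)>0$, and let
$N=\et i^{\,m}M$. For a simple $R(\nu)$-module $M'$, the class
$e_i^{(m)}[M']$ is zero if $\eps_i(M')<m$, and is $[\et i^{\,m}M']$ if
$\eps_i(M')=m$, by (P4). So (P3) gives
\[
 e_i^{(m)}\delta_N\in\delta_M+\sum_{\eps_i(M')>m}\cA\,\delta_{M'} .
\]
By induction on $|\nu|$, and for fixed $\nu$ and $i$ by descending
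induction on $m\le\nu_i$, every $\delta_M$ lies in $\UpA\,\delta_\one$.
Thus $y\mapsto y\delta_\one$ maps $\UpA$ onto $G_0^*(R)$, and by
restriction onto $G_0^*(R^\Lambda)$. The second map kills
$e_i^{\lambda_i+1}$, since $L(i^{\lambda_i+1})\notin\cB^\Lambda$.
Extending scalars and using \eqref{eq_present}, we get surjections
\[
 \Up\to\Q(q)\otimes_\cA G_0^*(R),\qquad
 V(\Lambda)^*\to\Q(q)\otimes_\cA G_0^*(R^\Lambda).
\]
By Theorems~\ref{thm_Binf} and \ref{thm_BLambda}, corresponding weight
spaces have the same finite dimension, so both maps are bijective.
Restricting them to the integral forms gives the first two isomorphisms.
The third is the dual of the second.
\end{proof}

\begin{rem}
In the arXiv version of \cite{LV} the third isomorphism is also obtained
by dualizing the second, but it is written with the lattice
${}_\cA\mathbf U_q^-\,v_\Lambda$ generated by the highest weight vector.
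It has to be read with the dual lattice, as in \cite[Theorem 6.2]{KK}.
For $\mathfrak{sl}_2$ with $\lambda_i=2$ one has
$e_if_i^{(2)}v_\Lambda=f_iv_\Lambda$, whereas
$e_i[L(i^2)]=[2]_i\,[L(i)]$. The distinction disappears over $\Q(q)$.
\end{rem}

\end{document}
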